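\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\dir}{\operatorname{dir}}
\allowdisplaybreaks

\begin{document}

\title{On the Unimodality of the $h^*$-Vector of Matroid Polytopes}
\author{Claude}
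\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice generalized permutohedron of dimension $d$ has a unimodal
$h^*$-vector whenever its covering radius is at most $\varepsilon\sqrt d$, where
$\varepsilon>0$ is an absolute constant. This establishes the unimodality conjecture of
De Loera, Haws and K\"oppe for every large connected matroid that does not have too many
separations of low order, with no assumption on its structure or representability.
In particular, the conjecture holds for all but finitely many $3$-connected planar
graphs, and for all sufficiently highly connected matroids. The proof shows that the
$h^*$-polynomial is, up to a very small error, divisible by a large power of $1+z$.
\end{abstract}

\maketitle

\section{Introduction}

The following problem goes back to De Loera, Haws and K\"oppe \cite{DHK}.

\begin{conjecture}\label{conj}
For every matroid $M$, the base polytope $\mathscr P(M)$ has a unimodal $h^*$-vector.
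\end{conjecture}

It was stated together with the conjecture that matroids are Ehrhart positive, which
Ferroni disproved in \cite{F2}. Two stronger statements would have implied Conjecture
\ref{conj}, and both are now known to be false. The first is the real-rootedness of
$h^*$-polynomials of matroids, proposed by Ferroni in his study of minimal matroids
\cite{F1} and disproved by Fu \cite{Fu}. The second is the unimodality of the
$h^*$-vector of every polytope with the integer decomposition property, disproved by
Ferroni \cite{F3}.

Conjecture \ref{conj} itself has been verified for several families, among them:
\begin{itemize}
\item minimal matroids \cite{F1};
\item matroids of rank or corank two \cite{Fu}, extending \cite{FJS};
\item wheels and whirls \cite{CF};
\item uniform matroids, by recent work of Adiprasito and Zhang \cite{AZ};
\item matroids whose polytope is Gorenstein, as a special case of \cite{APP}.
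\end{itemize}
These proofs rest either on a formula for the $h^*$-polynomial or on its symmetry.
A general matroid offers neither. The purpose of this article is to prove the conjecture
under a hypothesis that only involves connectivity.

We work with \emph{lattice generalized permutohedra}, that is, lattice polytopes
$P\subseteq\R^n$ all of whose edges are parallel to vectors $\mathbf e_a-\mathbf e_b$.
Let $\dir P$ be the linear space parallel to $P$. The \emph{covering radius} $\mu(P)$ is
the least $\mu$ such that the translates of $\mu P$ by $\Z^n\cap\dir P$ cover the affine
span of $\mu P$. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ such that every lattice generalized
permutohedron $P$ of dimension $d\ge1$ with $\mu(P)\le\varepsilon\sqrt d$ has a unimodal
$h^*$-vector.
\end{theorem}

For a matroid $M$ on the ground set $E$, the covering radius is governed by the
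connectivity function $\kappa(S)=\rk(S)+\rk(E\smallsetminus S)-\rk(E)$. Let $N_j(M)$ be
the number of sets $S\subseteq E$ with $\kappa(S)=j$.

\begin{theorem}\label{matroids}
There are absolute constants $\varepsilon'>0$ and $n_0$ such that Conjecture \ref{conj}
holds for every connected matroid $M$ on $n\ge n_0$ elements with
\[
N_j(M)\le\exp\Big(\frac{\varepsilon' j\sqrt n}{\log^3 n}\Big)\qquad\text{for all }j\ge1 .
\]
\end{theorem}

\begin{corollary}\label{classes}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$,
Conjecture \ref{conj} holds for the following matroids on $n$ elements.
\begin{enumerate}
\item Cycle matroids of simple $3$-connected graphs whose Euler genus or whose maximum
degree is at most $c\sqrt n/\log^3n$. In particular, it holds for all but finitely many
$3$-connected planar graphs.
\item All $k$-connected matroids with $k\ge c^{-1}\sqrt n\log^3n$.
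\item All matroids without loops or coloops whose connected components have at most
$c\sqrt n$ elements each.
\end{enumerate}
\end{corollary}

We also determine the shape of the $h^*$-vector near its maximum.

\begin{theorem}\label{llt}
Consider a sequence of lattice generalized permutohedra $P$ with $d=\dim P\to\infty$ and
$\mu(P)/\sqrt d\to0$, and fix $K>0$. Then, uniformly for $|k-d/2|\le K\sqrt d$,
\[
\frac{h^*_k}{h^*(P,1)}=(1+o(1))\sqrt{\frac{6}{\pi d}}\;e^{-6(k-d/2)^2/d},
\]
and eventually $(h_k^*)^2>h^*_{k-1}h^*_{k+1}$ throughout this range.
\end{theorem}

Let us describe the argument. A small covering radius forces the $h^*$-vector to resemble
the Eulerian numbers at the scale $\sqrt d$, much as a large dilation does
\cite{BW,BS,BHMMV}. This does not allow one to compare consecutive coefficients. For that
we dissect $P$ into joins of small matroid polytopes, iterating a subdivision due to
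Backman and Liu \cite{BL}. The $h^*$-polynomial of a half-open join is the product of
those of its factors. The heart of the paper is Theorem \ref{joins}: a suitable
dissection has many nondegenerate factors in almost every cell. The final division into
an increasing range, a central window and a decreasing range also appears in \cite{AZ}.

\begin{remark}
We do not settle Conjecture \ref{conj} in full, and we have not computed the constants.
A connected matroid of rank $r$ on $n$ elements has covering radius at least $(n-1)/r$,
because its polytope lies in the $r$-th dilate of a unimodular simplex. Thus our results
say nothing when the rank or the corank is much smaller than $\sqrt n$.
\end{remark}

\section{Half-open matroid polytopes}

From now on a \emph{matroid polytope} is any lattice translate of a base polytope; we
follow \cite{Oxley} for matroid terminology. Faces of matroid polytopes are matroid
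polytopes, and the difference of two adjacent vertices has the form
$\mathbf e_a-\mathbf e_b$. The \emph{diameter} $\diam H$ of a matroid polytope is the
maximum of $|B\smallsetminus B'|$ over all pairs of bases. A \emph{dissection} of a
lattice polytope is a covering by lattice subpolytopes of the same dimension with
disjoint relative interiors.

The hyperplanes $x_a\in\Z$ dissect any lattice generalized permutohedron $P$ into matroid
polytopes, and $P$ has a regular unimodular triangulation \cite{BL}. In particular $P$
has the integer decomposition property. Moreover, by \cite[Theorem 1.3]{Ath}, the
$h^*$-vector of any $d$-dimensional polytope with such a triangulation satisfies
\begin{equation}\label{secondhalf}
h^*_{\lfloor (d+1)/2\rfloor}\ge\dots\ge h^*_{d-1}\ge h^*_d .
\end{equation}

We use half-open decompositions as in \cite{KV}. For a lattice polytope $H\subseteq\R^n$
let $C(H)\subseteq\R^{n+1}$ be the cone over $H\times\{1\}$ and let $W(H)$ be its linear
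span. The last coordinate is called the \emph{degree}. A vector $q\in W(H)$ is
\emph{generic} if it lies in no proper rational subspace of $W(H)$. It defines a
\emph{half-open polytope} $H^\circ$, whose set of lattice points is
\[
L(H^\circ)=\{y\in\Z^{n+1}: y+\epsilon q\in\operatorname{relint}C(H)
\text{ for all small }\epsilon>0\}.
\]
This set is closed under adding lattice points of $C(H)$. Let $i(H^\circ,t)$ count its
elements of degree $t$, and write
\[
\Ehr(H^\circ,z)=\sum_{t\ge0}i(H^\circ,t)z^t=\frac{h^*(H^\circ,z)}{(1-z)^{\dim H+1}} .
\]
For $q\in\operatorname{relint}C(H)$ we recover the usual Ehrhart series of $H$.

Any dissection of $H$ partitions $L(H^\circ)$, provided that the same $q$ is used for all
the cells. If $H$ is a simplex and $q=\sum q_j(v_j,1)$ in terms of its vertices, then
$h^*(H^\circ,z)$ enumerates the lattice points of a half-open parallelepiped, and one of
them has degree $\#\{j:q_j<0\}$. Hence $h^*(H^\circ,z)$ always has nonnegative integer
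coefficients, has degree at most $\dim H+1$, and takes at $z=1$ the normalized volume
of $H$.

We say that $H$ is the \emph{unimodular join} $F_1*\dots*F_T$ if
$H=\operatorname{conv}\bigcup F_l$ and
$\Z^{n+1}\cap W(H)=\bigoplus_l(\Z^{n+1}\cap W(F_l))$. The components of $q$ are then
generic, and they define half-open polytopes $F_l^\circ$ with
$L(H^\circ)=\bigoplus_l L(F_l^\circ)$. Therefore
\begin{equation}\label{product}
\dim H+1=\sum_l(\dim F_l+1),\qquad h^*(H^\circ,z)=\prod_l h^*(F_l^\circ,z).
\end{equation}

The next lemma is the inductive step of Backman and Liu \cite{BL}. We include its short
proof.

\begin{lemma}\label{split}
Let $H$ be a matroid polytope on which the coordinate $x_a$ has minimum $\ell$ and
maximum $\ell+1$, attained on the faces $H_0$ and $H_1$. Then $H$ has a dissection into
unimodular joins $F*G$, where $F$ is a face of $H_0$ and $G$ is a face of $H_1$. The two
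components of a point $(u,t)\in C(F*G)$ have degrees $(\ell+1)t-u_a$ and $u_a-\ell t$.
\end{lemma}

\begin{proof}
Choose a linear form $w$ that vanishes on no nonzero rational vector. Lift the vertices
of $H_0$ to height $0$ and each vertex $v$ of $H_1$ to height $w(v)$. A maximal cell of
the induced subdivision is $\operatorname{conv}(F\cup G)$, where, for some linear form
$\xi$, the face $F$ minimizes $\xi$ on $H_0$ and $G$ minimizes $\xi+w$ on $H_1$. Then $w$
vanishes on the rational space $\dir F\cap\dir G$, so this space is zero.

Fix vertices $v_0\in F$ and $v_1\in G$, and write an integer point of $W(H)$ as
$(u,t)=t_0(v_0,1)+t_1(v_1,1)+(r,0)$ with $r\in\dir F\oplus\dir G$. Then $t_1=u_a-\ell t$
and $t_0=t-t_1$ are integers, so $r$ is integral. Both $\dir F$ and $\dir G$ are spanned
by vectors $\mathbf e_b-\mathbf e_{b'}$. These form a totally unimodular system, so both
components of $r$ are integral.
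\end{proof}

The following two lemmas explain why factors of large diameter are useful. They hold for
every generic $q$.

\begin{lemma}\label{seed}
If $H$ is a matroid polytope with $\diam H\ge4$, then $h^*(H^\circ,z)$ has two
consecutive nonzero coefficients.
\end{lemma}

\begin{proof}
Take bases $B_0,B_0'$ and distinct elements $a_0,a_1,a_2,a_3\in B_0\smallsetminus B_0'$.
By symmetric exchange, for $i=1,2,3$ there is $b_i\in B_0'\smallsetminus B_0$ such that
$B_i=B_0-a_i+b_i$ and $B_i'=B_0'-b_i+a_i$ are bases. Let $v_i,v_i'\in C(H)$ be the
corresponding points of degree one. The sum $w=v_i+v_i'$ does not depend on $i$. Looking
at the degree and at the coordinates $a_0,\dots,a_3$, we see that $w$ and the four vectors
$v_i-v_i'$ are linearly independent. Thus the eight points are the vertices of a
four-dimensional cross-polytope $Q$.

Triangulate $Q$ by the eight simplices $\sigma$ that contain $v_0$, $v_0'$ and one point
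of each remaining pair. Now place the other vertices of $H$, beginning with a minimal set
$\tau$ that raises the dimension to $\dim H$. We obtain a triangulation of $H$ containing
all the simplices $\sigma\cup\tau$.

The coordinates of $q$ at $\tau$ do not depend on $\sigma$. Write the component of $q$ in
$W(Q)$ as $\beta w+\sum_{i=0}^3\beta_i(v_i-v_i')$. After swapping names within pairs, we
may assume $\beta_1,\beta_2,\beta_3>0$. For $0\le j\le 3$ this component equals
\[
(\gamma_j+\beta_0)v_0+(\gamma_j-\beta_0)v_0'-\sum_{1\le i\le j}2\beta_iv_i'
+\sum_{i>j}2\beta_iv_i,\qquad
\gamma_j=\beta+\sum_{1\le i\le j}\beta_i-\sum_{i>j}\beta_i ,
\]
which is its expansion in one of the simplices $\sigma$. Since $\gamma_j$ increases with
$j$, at most two of the three steps $j\to j+1$ change the sign of one of
$\gamma_j\pm\beta_0$. At a remaining step the number of negative coordinates increases by
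exactly one.
\end{proof}

\begin{lemma}\label{growth}
Let $H^\circ$ be a half-open lattice polytope of dimension $m$, with $h^*$-coefficients
$h_j$. If $i(H^\circ,j+1)\ge R\cdot i(H^\circ,j)$ and $R\ge m+1$, then
$h_{j+1}\ge(R-m-1)h_j$. If $H$ is a matroid polytope, then $\diam H\le m$ and
\[
i(H^\circ,j+1)\ge\Big(1+\frac1{j+1}\Big)^{\diam H}i(H^\circ,j).
\]
\end{lemma}

\begin{proof}
We have $i(H^\circ,j)=\sum_{l\le j}h_l\binom{m+j-l}{m}\ge h_j$ and
$\binom{m+s+1}{m}\le(m+1)\binom{m+s}{m}$ for $s\ge0$. Hence
$h_{j+1}\ge i(H^\circ,j+1)-(m+1)i(H^\circ,j)$, which gives the first claim.

For the second, assume that $H$ is a base polytope and let $D=B\smallsetminus B'$ have
size $\diam H$. Each subset of $D$ extends to a basis using elements of $B'$. So the
vertices of $H$ project onto $\{0,1\}^D$, and in particular $|D|\le m$. Let $f(s)$ count
the points of $L(H^\circ)$ of degree $j$ that project to $s\in\{0,\dots,j\}^D$. At least
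$\max_{b\in\{0,1\}^D}f(s-b)$ points of degree $j+1$ project to $s$. This maximum is
obtained by replacing $f(s)$ with $\max\{f(s),f(s-\mathbf e_a)\}$, for each $a\in D$ in
turn. On a line parallel to $\mathbf e_a$, the replacement increases the sum of $f$ by at
least its largest value on that line, hence by at least a fraction $1/(j+1)$.
\end{proof}

\section{The Ehrhart series and the covering radius}

Fix a lattice generalized permutohedron $P$ of dimension $d\ge1$. Write $\mu=\mu(P)$ and
$h^*(P,z)=\sum h_kz^k$, and let $\vol P=h^*(P,1)/d!$ be the relative volume. The first
estimate below is classical.

\begin{lemma}\label{covering}
For all integers $t\ge0$ we have
$\max\{t-\mu,0\}^d\vol P\le i(P,t)\le(t+\mu)^d\vol P$. Consequently, for all $\lambda>0$,
\begin{equation}\label{series}
e^{-(\mu+1)\lambda}\le\frac{\lambda^{d+1}\Ehr(P,e^{-\lambda})}{d!\,\vol P}
\le e^{(\mu+1)\lambda}.
\end{equation}
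\end{lemma}

\begin{proof}
Translate a vertex of $P$ to the origin. The polytope $\mu P$ contains a measurable
fundamental domain $D$ of the lattice $\Z^n\cap\dir P$. As $u$ ranges over the lattice
points of $tP$, the sets $u+D$ are disjoint subsets of $(t+\mu)P$. If $t\ge\mu$, the sets
$u-D$ cover $(t-\mu)P$. This proves the first claim. To get \eqref{series}, compare the
series with $\int_0^\infty(s+\mu)^de^{-\lambda(s-1)}ds$ from above and with
$\int_\mu^\infty(s-\mu)^de^{-\lambda(s+1)}ds$ from below.
\end{proof}

Put $\psi(\lambda)=\log\frac{1-e^{-\lambda}}{\lambda}$. Then \eqref{series} says that
\begin{equation}\label{laplace}
\Big|\log\frac{h^*(P,e^{-\lambda})}{h^*(P,1)}-(d+1)\psi(\lambda)\Big|\le(\mu+1)\lambda .
\end{equation}
Since $e^{\psi}$ is the Laplace transform of the uniform distribution on $[0,1]$, we have
$0<\psi''\le1/4$. The function
\[
m(\lambda)=-(d+1)\psi'(\lambda)=(d+1)\Big(\frac1\lambda-\frac1{e^\lambda-1}\Big)
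\]
decreases from $(d+1)/2$ to $0$. Let $Z_\lambda$ be a random variable with
\[
\Pro(Z_\lambda=k)=\frac{h_ke^{-\lambda k}}{h^*(P,e^{-\lambda})}.
\]
By \eqref{laplace}, for $|u|<\lambda$ we have
$\log\E e^{u(Z_\lambda-m(\lambda))}\le(d+1)u^2/8+3(\mu+1)\lambda$. Markov's inequality
with $u=\pm4s/(d+1)$ gives
\begin{equation}\label{tail}
\Pro\big(|Z_\lambda-m(\lambda)|\ge s\big)\le2\exp\Big(3(\mu+1)\lambda-\frac{2s^2}{d+1}\Big)
\qquad\text{for }0<s<\frac{\lambda(d+1)}4 .
\end{equation}

\section{Dissections into joins}

Fix a generic $q\in\operatorname{relint}C(P)$. Then $h^*(P,z)$ is the sum of the
$h^*$-polynomials of the half-open cells of any dissection of $P$.

\begin{theorem}\label{joins}
There are absolute constants $J,\delta>0$ with the following property. Let $d$ be
sufficiently large, $\mu\le\sqrt d$ and $0<\lambda\le\log^2d$. Put $\Lambda=1+\lambda$.
Then $P$ has a dissection into unimodular joins of matroid polytopes of dimension at most
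$J\Lambda$, such that the cells having fewer than $\delta d/\Lambda$ factors of diameter
at least $4\Lambda$ contribute at most $\exp(-d^{7/9})\,h^*(P,e^{-\lambda})$ to
$h^*(P,e^{-\lambda})$.
\end{theorem}

Here and below, ``sufficiently large'' is uniform in $P$ and $\lambda$. We delete the
coordinates that are constant on $P$, so that $n\le2d$. Put
\[
g=\frac1{1-e^{-\lambda}}\ge1,\qquad S=\frac{10d}{\Lambda},
\]
and note that $\Lambda/2\le g\lambda\le\Lambda$. Let $N$ be a large absolute integer, to
be fixed in Lemma \ref{rare}, and set
\[
A_i=N^{N-i}\quad(1\le i\le N),\qquad J=(16N^{N+1})^{5/4},\qquad
\delta=\frac1{J^2\log_2J}.
\]

Dissect $P$ into matroid polytopes by the hyperplanes $x_a\in\Z$. For each face $H$ of
one of these cells, fix a set $I(H)$ of $\dim H$ coordinates that determine the points of
its affine span. For each $a\in I(H)$, fix a dissection of $H$ as in Lemma \ref{split}. A
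\emph{rule} is a choice of one coordinate $a(H)\in I(H)$ for every such $H$ of positive
dimension.

A rule attaches a binary tree to each lattice point $y\in C(P)$. The root is $(H,y)$,
where $H^\circ$ is the half-open cell containing $y$. The children of a node $(H,y_H)$
are $(F,y_F)$ and $(G,y_G)$, where $F^\circ*G^\circ$ is the cell containing
$y_H=y_F+y_G$ in the dissection of $H$ given by $a(H)$. The process ends at polytopes of
dimension zero. Distinct nodes of a tree carry distinct polytopes.

A \emph{cut} is a set of nodes obtained from the root by repeatedly replacing a node with
its two children. The polytopes of a cut form a unimodular join of dimension $d$. Define
the \emph{size} of a node as
\[
\frac{\deg y_H}{g}+\frac{\dim H+1}{\Lambda}.
\]
It equals the sum of the sizes of its children. If $\deg y\le4d/\lambda$, then
$\deg y/g\le8d/\Lambda$, so the root has size at most $S$.

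For a node with $y_H=(u,t)$ and for $a\in I(H)$, let $\ell_a$ be the minimum of $x_a$ on
$H$ and put
\[
Y_a=\frac1g\min\{u_a-\ell_at,\;(\ell_a+1)t-u_a\}.
\]
By Lemma \ref{split}, both children have size at least $Y_{a(H)}$. We call the node
\begin{itemize}
\item \emph{small} if its size is at most $J$;
\item \emph{good} if it is small and $\diam H\ge4\Lambda$;
\item \emph{$A$-narrow} if $\sum_{a\in I(H)}Y_a^{1/5}\le A^{1/5}\dim H$.
\end{itemize}
Nodes of dimension zero are $A$-narrow for every $A$. A cut with $T$ nodes is
\emph{short} if, for some $i$, each of its nodes is small or $A_i$-narrow and
\begin{equation}\label{short}
T+\mu\le\frac{130\,S}{NA_i}.
\end{equation}
We will show that short cuts usually exist, and that very few points have a short cut
with few good nodes.

\begin{lemma}\label{exists}
Fix $y$ with $\deg y\le4d/\lambda$, and choose a rule uniformly at random. If $d$ is
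sufficiently large, the tree of $y$ has a short cut with probability at least
$1-N\exp(-(S/J)^{4/5})$.
\end{lemma}

\begin{proof}
Start from the root and proceed in $N$ stages. In stage $i$, keep replacing nodes that
are neither small nor $A_i$-narrow with their children, revealing $a(H)$ only when $H$ is
replaced. Let $n_i$ be the number of replacements in stage $i$, and let $f_i$ be the
total size of the small nodes that they create. Small nodes are never replaced, so
$\sum f_i\le S$.

Fix $i$ and write $A=A_i$. For a replacement in stage $i$, let $X=Y_{a(H)}^{1/5}$ if
$Y_{a(H)}\ge A/32$, and $X=0$ otherwise. Given the past, $a(H)$ is uniform in $I(H)$.
Since the node is not $A$-narrow, $X$ has conditional expectation at least
$A^{1/5}-(A/32)^{1/5}=A^{1/5}/2$. Moreover $0\le X\le S^{1/5}$. As $e^{-s}\le1-s/2$ on
$[0,1]$, the running product of the quantities $\exp((A^{1/5}/4-X)/S^{1/5})$ is a
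supermartingale. Hence, except with probability $\exp(-(S/J)^{4/5})$,
\begin{equation}\label{mart}
\tfrac14n_iA^{1/5}\le\sum X+SJ^{-4/5},
\end{equation}
where the sum runs over the replacements of stage $i$.

We always have $X\le16A^{-4/5}Y_{a(H)}$. So the replacements that create a small node
contribute at most $16A^{-4/5}f_i$ to the sum. In the others, both children have size
greater than $J$. For any $\theta>0$, the nodes of size greater than $\theta$ form a
subtree with at most $S/\theta$ leaves. Thus at most $S/\theta$ nodes have two children
of size greater than $\theta$. Grouping by the size of the smaller child, the other
replacements contribute at most
\[
\sum_{r\ge0}\frac{S}{2^rJ}\,(2^{r+1}J)^{1/5}\le3SJ^{-4/5}.
\]
Therefore \eqref{mart} implies $n_i\le64f_i/A_i+16SJ^{-4/5}$.

Assume that this holds for all $i$, and choose $i$ with $f_i\le S/N$. Since
$A_j\ge NA_i$ for $j<i$, the number of nodes at the end of stage $i$ is
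\[
T=1+\sum_{j\le i}n_j\le1+\frac{64S}{NA_i}+\frac{64S}{NA_i}+\frac S{N^N}.
\]
We have $NA_i\le N^N$, and $1+\mu\le S/N^N$ for large $d$. This gives \eqref{short}.
\end{proof}

\begin{lemma}\label{code}
Fix a rule. As $y$ varies, at most $4^T64^d\,i(P,T)$ sequences of polytopes
$(H_1,\dots,H_T)$ occur as cuts with $T$ nodes, listed from left to right.
\end{lemma}

\begin{proof}
Choose a vertex $v_l$ of each $H_l$ and $\dim H_l$ linearly independent edge vectors at
$v_l$, and let $\rho_l$ be their sum. The point $(d+1)(v_l,1)+(\rho_l,0)$ lies in the
relative interior of $C(H_l)$. Hence the sum $p$ of these points lies in the relative
interior of $C(H_1*\dots*H_T)$.

The cells of each dissection have disjoint interiors. So $p$ determines the polytope at
the root, and its components determine the children at every subsequent replacement. The
sequence is therefore determined by $p$ and by the shape of a binary tree with $T$
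leaves, for which there are at most $4^T$ options.

Finally, $p$ is determined by the lattice point $\sum v_l\in TP$ and by the vector
$\sum\rho_l\in\Z^n$. The latter has $\ell^1$-norm at most $2d$, so it takes at most
$2^n\binom{n+2d}{n}\le64^d$ values.
\end{proof}

Choose a random lattice point $y\in C(P)$ with probability
$e^{-\lambda\deg y}/\Ehr(P,e^{-\lambda})$. Given a rule, call $y$ \emph{exceptional} if
$\deg y\le4d/\lambda$ and its tree has a short cut with fewer than $J\delta d/\Lambda$
good nodes.

\begin{lemma}\label{rare}
For a suitable absolute constant $N$, all sufficiently large $d$ and every rule, $y$ is
exceptional with probability at most $e^{-d}$.
\end{lemma}

\begin{proof}
Fix $i$, $T$ and the polytopes $H_1,\dots,H_T$ of the cut. We repeatedly use the bound
\begin{equation}\label{compositions}
\#\Big\{s\in\Z_{\ge0}^k:\sum s_j\le R\Big\}\le(1+1/g)^R(1+g)^k\le e^{R/g}(2g)^k,
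\end{equation}
which follows by summing $(1+1/g)^{R-\sum s_j}$ over all $s\in\Z_{\ge0}^k$. In particular
there are at most $e^{8d}(2g)^T$ choices for the degrees of the $T$ nodes. Fix these as
well. It is now determined which nodes are small and which are good. We bound the number
of points $y_H=(u,t)$ at a node of dimension $k$.
\begin{itemize}
\item If the node is not small, it is $A_i$-narrow. Each integer $gY_a$ determines $u_a$
up to two options. So the number of points is at most
\[
\Big(2e\sum_{s\ge0}e^{-(s/A_ig)^{1/5}}\Big)^k\le\big(2e(1+120A_ig)\big)^k\le(700A_ig)^k .
\]
\item If the node is small but not good, fix a vertex $v$ of $H$. Then
$\|u-tv\|_1\le2t\diam H\le8\Lambda t$, and $v$ determines the sign of each $u_a-tv_a$. By
\eqref{compositions} there are at most $e^{8\Lambda t/g}(2g)^k$ points. The product of
the factors $e^{8\Lambda t/g}$ over the cut is at most $e^{64d}$.
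\item If the node is good, there are at most $(t+1)^k\le(2Jg)^k$ points. Good nodes have
dimension at most $J\Lambda$, so their dimensions add up to at most $J^2\delta d$. The
product of the factors $J^k$ over the cut is thus at most $J^{J^2\delta d}=2^d$.
\end{itemize}
The dimensions of the nodes add up to $d+1-T$. So the sequence $(H_1,\dots,H_T)$ accounts
for at most $K_1^dA_i^dg^{d+1}$ exceptional points, where $K_1$ is a numerical constant
independent of $N$.

By Lemmas \ref{code} and \ref{covering} and by \eqref{short}, the number of sequences is
at most
\[
4^{d+1}64^d\Big(\frac{1300\,d}{NA_i\Lambda}\Big)^d\vol P .
\]
Summing over $i$ and $T$ and using $g\le\Lambda/\lambda$, the number of exceptional
points is at most
\[
N(d+1)\Lambda\,\lambda^{-d-1}(K_2d/N)^d\vol P,
\]
where $K_2$ is also independent of $N$. Each point has probability at most
$1/\Ehr(P,e^{-\lambda})$. By \eqref{series} and $d!\ge(d/e)^d$, the total probability is
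at most
\[
N(d+1)\Lambda\,e^{(\mu+1)\lambda}(eK_2/N)^d .
\]
Take $N=\lceil e^3K_2\rceil$. As $(\mu+1)\lambda=o(d)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joins}]
By \eqref{series}, $\E e^{\lambda\deg y/2}\le2^{d+1}e^{2(\mu+1)\lambda}$. Hence
$\Pro(\deg y>4d/\lambda)\le e^{-d}$ for large $d$. Choose the rule at random,
independently of $y$. By Lemmas \ref{exists} and \ref{rare}, the tree of $y$ has a cut
with at least $J\delta d/\Lambda$ good nodes, except with probability
\[
2e^{-d}+N\exp(-(S/J)^{4/5})\le\exp(-d^{7/9}).
\]
Fix one rule for which this bound holds for the random point $y$ alone.

Use this rule to split all factors of dimension greater than $J\Lambda$, until none
remain. This gives a dissection of $P$ into unimodular joins. The factors of the cell
containing $y$ are the maximal nodes of dimension at most $J\Lambda$ in its tree.

Each good node lies weakly below one of these factors. It is a face of that factor, which
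therefore has diameter at least $4\Lambda$. Good nodes have dimension at least $4\Lambda$
by Lemma \ref{growth}. So, by \eqref{product}, at most $J$ good nodes of a cut lie below
the same factor. Thus, outside an event of probability $\exp(-d^{7/9})$, the cell of $y$
has at least $\delta d/\Lambda$ factors of diameter at least $4\Lambda$. Finally, the
probability that $y$ lies in a half-open cell $H^\circ$ is
$h^*(H^\circ,e^{-\lambda})/h^*(P,e^{-\lambda})$.
\end{proof}

For bounded $\lambda$ the theorem takes a simple form.

\begin{corollary}\label{divisible}
For every $\lambda_0>0$ there is $\eta>0$ with the following property. If $d$ is
sufficiently large, $\mu\le\sqrt d$ and $0<\lambda\le\lambda_0$, then
\[
h^*(P,z)=(1+z)^\nu f(z)+r(z),
\]
where $\eta d\le\nu\le d$, the polynomials $f$ and $r$ have nonnegative coefficients, and
$r(e^{-\lambda})\le\exp(-d^{3/4})\,h^*(P,e^{-\lambda})$.
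\end{corollary}

\begin{proof}
Put $L=\lceil J(1+\lambda_0)\rceil$ and $d'=\lceil\delta d/(1+\lambda_0)\rceil$. Consider
a cell in Theorem \ref{joins} with at least $d'$ factors $F$ of diameter at least $4$. By
Lemma \ref{seed}, each of their polynomials $h^*(F^\circ,z)$ is the sum of a term
$z^j(1+z)$ and a polynomial with nonnegative coefficients. We have
$h^*(F^\circ,1)\le L!$, since $F$ projects injectively into a unit cube of dimension
$\dim F\le L$. So at $z=e^{-\lambda}$ the first term makes up a fraction at least
$p=e^{-\lambda_0(L+1)}/L!$ of the total.

Expand the product \eqref{product}. By Chernoff's bound, the summands that use fewer than
$\nu=\lfloor pd'/2\rfloor$ of the terms $z^j(1+z)$ make up a fraction at most
$e^{-pd'/8}$ of its value at $e^{-\lambda}$. Let $r$ consist of these summands and of the
contributions of all the other cells.
\end{proof}

\section{The $h^*$-vector}

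We first treat the coefficients to the left of the central window.

\begin{proposition}\label{increasing}
There is an absolute constant $K_0$ such that, if $d$ is sufficiently large and
$\mu\le\sqrt d$, then $h_k\le h_{k+1}$ for all $0\le k\le d/2-K_0\sqrt d$.
\end{proposition}

\begin{proof}
We use induction on $k$ and distinguish three ranges. The absolute constant $\alpha>0$
will be fixed in the second one.

\smallskip
\emph{Range 1: $k\le d/(3\log_2d)$.} Pl\"unnecke's inequality \cite[Chapter 6]{TV} states
that if $U,V$ are finite nonempty subsets of an abelian group and $|U+V|\le R|U|$, then
the $l$-fold sumset of $V$ has at most $R^l|U|$ elements. Apply it to $U=kP\cap\Z^n$ and
$V=P\cap\Z^n$, with $R=i(P,k+1)/i(P,k)$ and $l=\lceil2k+3\mu\rceil$. By the integer
decomposition property and Lemma \ref{covering},
\[
R^l\ge\frac{i(P,l)}{i(P,k)}\ge\Big(\frac{l-\mu}{k+\mu}\Big)^d\ge2^d .
\]
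For large $d$ we have $l\le d/\log_2(d+2)$, so $R\ge d+2$. Lemma \ref{growth} gives
$h_{k+1}\ge h_k$.

\smallskip
\emph{Range 2: $d/(3\log_2d)<k\le\alpha d$.} Put $s=d^{3/4}\log^2d$ and define $\lambda$
by $m(\lambda)=k-s$. By taking $\alpha$ small, we can make $\lambda$ larger than any
prescribed constant. Since $m(\lambda)\le(d+1)/\lambda$, for large $d$ we have
$\lambda\le\log^2d$ and $k\le5d/\Lambda$.

By \eqref{tail}, $\Pro(k-2s\le Z_\lambda\le k)\ge1/2$. By induction, $h_j\le h_k$ for
$j\le k$. Hence
\[
\Pro(Z_\lambda=k)\ge\frac{e^{-2s\lambda}}{4s+2}\ge2\exp(-d^{7/9}).
\]
So, in the dissection of Theorem \ref{joins}, at least half of $h_k$ comes from cells
with at least $\delta d/\Lambda$ factors of diameter at least $4\Lambda$.

Let $F_1*\dots*F_T$ be such a cell, and let $h^{(l)}_j$ be the coefficients of
$h^*(F_l^\circ,z)$. By \eqref{product} and the Leibniz rule, its contributions to $h_k$
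and to $(k+1)h_{k+1}$ are
\[
\sum_{j_1+\dots+j_T=k}\;\prod_lh^{(l)}_{j_l}\qquad\text{and}\qquad
\sum_{j_1+\dots+j_T=k}\;\sum_l(j_l+1)h^{(l)}_{j_l+1}\prod_{l'\ne l}h^{(l')}_{j_{l'}} .
\]
Put $J'=10/\delta$. In each tuple, at most $k/J'\le\delta d/(2\Lambda)$ indices satisfy
$j_l>J'$. Thus at least $\delta d/(2\Lambda)$ indices have both $j_l\le J'$ and
$\diam F_l\ge4\Lambda$. For these, Lemma \ref{growth} gives
\[
h^{(l)}_{j_l+1}\ge\Big(\Big(1+\frac1{J'+1}\Big)^{4\Lambda}-J\Lambda-1\Big)h^{(l)}_{j_l}
\ge\frac{24}{\delta}\,h^{(l)}_{j_l},
\]
provided that $\alpha$ is small enough; we now fix it so. It follows that
\[
(k+1)h_{k+1}\ge\frac{h_k}2\cdot\frac{\delta d}{2\Lambda}\cdot\frac{24}\delta
=\frac{6d}\Lambda\,h_k\ge(k+1)h_k .
\]

\smallskip
\emph{Range 3: $\alpha d<k\le d/2-K_0\sqrt d$.} Define $\lambda$ by $m(\lambda)=k$, and
put $\Delta=\lambda\sqrt d$. Then $\lambda\le\lambda_0=2/\alpha$. Since
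$|m'|\le(d+1)/4$, we also have $\Delta\ge2K_0$. Below, $C$ denotes constants that depend
on $\alpha$ but not on $K_0$.

By Corollary \ref{divisible}, the law of $Z_\lambda$ is within total variation distance
$\exp(-d^{3/4})$ of the law of a sum $Z'=X+X'$ of independent integer variables. Here $X$
is binomial with parameters $\nu\ge\eta d$ and $\beta=1/(1+e^{\lambda})$. Write
$b(j)=\Pro(X=j)$ and $D=|k-X'-\nu\beta|$.

Put $s=3\sqrt{\Delta(d+1)}$. If $K_0\ge100$, then \eqref{tail} applies and gives
$\Pro(|Z'-k|\le s)\ge1/3$. By Chebyshev's inequality, $\Pro(|X-\nu\beta|>s)\le1/6$. Hence
$\Pro(D\le2s)\ge1/6$. Since $s=O(d^{3/4})$, Lemma \ref{binomial}(2) in the Appendix yields
\[
p:=\Pro(Z'=k)=\E\,b(k-X')\ge d^{-1/2}e^{-C\Delta}.
\]
By Lemma \ref{binomial}(1), with its constant $C_1$,
\[
\E\big[e^{D^2/(C_1d)}\,\big|\,Z'=k\big]=\frac1p\,\E\big[b(k-X')e^{D^2/(C_1d)}\big]
\le e^{C\Delta}.
\]
Jensen's inequality gives $\E[D\mid Z'=k]\le C\sqrt{\Delta d}$. Now Lemma
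\ref{binomial}(3) shows that
\[
\Pro(Z'=k+1)=\E\,b(k+1-X')\ge p\big(1-C\sqrt{\Delta/d}\big)
=p\big(1-C\lambda/\sqrt\Delta\big).
\]
Since $\Delta\le\lambda_0\sqrt d$, the error $\exp(-d^{3/4})$ is $o(p/\sqrt d)$. Thus
\[
e^{-\lambda}\,\frac{h_{k+1}}{h_k}=\frac{\Pro(Z_\lambda=k+1)}{\Pro(Z_\lambda=k)}
\ge1-\frac{C\lambda}{\sqrt\Delta}.
\]
We have $e^{-\lambda}\le1-\lambda/(1+\lambda_0)$. So $h_{k+1}\ge h_k$ as soon as
$\sqrt{2K_0}\ge C(1+\lambda_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
Take $\lambda=d^{-1/2}$ and put
\[
p_k=\Pro(Z_\lambda=k),\qquad u_k=\frac{k-(d+1)/2}{\sqrt d},\qquad
U=\frac{Z_\lambda-(d+1)/2}{\sqrt d}.
\]
We have $\psi(s)=-s/2+s^2/24+O(s^4)$ and $(\mu+1)\lambda\to0$. So \eqref{laplace} gives
\[
\E e^{uU}\longrightarrow\exp(-u/12+u^2/24)\qquad\text{for }|u|<1 .
\]
Hence $U$ converges in distribution to the normal law with density
$\varphi(u)=\sqrt{6/\pi}\,e^{-6(u+1/12)^2}$.

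By Corollary \ref{divisible} there is an absolute constant $c>0$ such that, for
$|\theta|\le\pi\sqrt d$,
\[
|\E e^{\mathrm i\theta U}|\le
\Big|\frac{1+e^{-\lambda+\mathrm i\theta/\sqrt d}}{1+e^{-\lambda}}\Big|^\nu
+\exp(-d^{3/4})\le e^{-c\theta^2}+\exp(-d^{3/4}).
\]
Write $\nabla p_k=p_{k+1}-p_k$. By Fourier inversion,
\[
d^{(j+1)/2}\,\nabla^jp_k=\frac1{2\pi}\int_{-\pi\sqrt d}^{\pi\sqrt d}
\big(\sqrt d\,(e^{-\mathrm i\theta/\sqrt d}-1)\big)^j\,e^{-\mathrm i\theta u_k}\,
\E e^{\mathrm i\theta U}\,d\theta .
\]
For $j=0,1,2$, dominated convergence shows that this is $\varphi^{(j)}(u_k)+o(1)$,
uniformly in $k$. Consequently
\[
d^2(p_k^2-p_{k-1}p_{k+1})=d^2\big(\nabla p_k\nabla p_{k-1}-p_k\nabla^2p_{k-1}\big)
=12\varphi(u_k)^2+o(1).
\]
For bounded $u_k$ this is eventually positive, which is equivalent to
$h_k^2>h_{k-1}h_{k+1}$. Finally, \eqref{laplace} gives
$h_k/h^*(P,1)=p_k\,e^{u_k+1/24+o(1)}$, and the asymptotic formula follows.
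\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no $\varepsilon$ works. Then there is a sequence of lattice generalized
permutohedra with non-unimodal $h^*$-vectors and $\mu/\sqrt d\to0$. Passing to a
subsequence, either $d\to\infty$ or $d$ is constant.

Let $d\to\infty$. Eventually the $h^*$-vector is weakly increasing up to
$d/2-K_0\sqrt d$, by Proposition \ref{increasing}. It is positive and log-concave for
$|k-d/2|\le(K_0+1)\sqrt d$, by Theorem \ref{llt}. It is weakly decreasing from
$\lfloor(d+1)/2\rfloor$ on, by \eqref{secondhalf}. So it is unimodal, a contradiction.

Let $d$ be constant. Then $\mu\to0$, and $i(P,t)/\vol P\to t^d$ by Lemma \ref{covering}.
Thus $h^*(P,z)/\vol P$ tends to the Eulerian polynomial $(1-z)^{d+1}\sum_tt^dz^t$, whose
coefficients increase strictly up to degree $\lfloor(d+1)/2\rfloor$. Together with
\eqref{secondhalf}, this again gives a contradiction.
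\end{proof}

\section{Separations of a matroid}

It remains to bound the covering radius in terms of the matroid.

\begin{proposition}\label{separations}
There is an absolute constant $C$ with the following property. If $M$ is a connected
matroid on $n\ge2$ elements and $s>0$ satisfies $\sum_{j\ge1}N_j(M)e^{-sj}\le1/2$, then
$\mu(\mathscr P(M))\le Cs\log^3(2n)$.
\end{proposition}

\begin{proof}
Put $P=\mathscr P(M)$. Its lattice is $\Gamma=\{u\in\Z^n:\sum u_a=0\}$, with dual
$\Gamma^*\cong\Z^n/\Z(1,\dots,1)$. Let $w(\xi)=\max_P\xi-\min_P\xi$ be the width of $P$
in the direction $\xi$. A nonzero $\xi\in\Gamma^*$ is the sum of the indicator vectors of
a unique nonempty multichain $S_1\supseteq\dots\supseteq S_l$ of proper nonempty subsets
of $E$. The greedy algorithm gives $w(\xi)=\sum_i\kappa(S_i)$. Therefore
\begin{equation}\label{dual}
\sum_{\xi\in\Gamma^*\smallsetminus\{0\}}e^{-sw(\xi)}
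\le\sum_{l\ge1}\Big(\sum_{j\ge1}N_j(M)e^{-sj}\Big)^l\le1 .
\end{equation}

By the theorem of Reis and Rothvoss \cite[Theorem 2]{RR}, there is an orthogonal
projection $\Pi$ onto a subspace $W\subseteq\dir P$ of some dimension $k\ge1$ such that
$\Pi\Gamma$ is a lattice and
\[
\mu(P)\le O(\log^3(2n))\cdot\rho,\qquad\text{where }
\rho=\Big(\frac{\det\Pi\Gamma}{\vol_k\Pi P}\Big)^{1/k}
\]
and $\vol_k$ is Euclidean volume. The dual lattice of $\Pi\Gamma$ is $\Gamma^*\cap W$,
and $Q=\{\xi\in W:w(\xi)\le1\}$ is the polar body of $\Pi P-\Pi P$. The inequalities of
Rogers--Shephard \cite{RS} and Bourgain--Milman \cite{BM} give
\[
\vol_k(\Pi P-\Pi P)\le4^k\vol_k\Pi P,\qquad
\vol_k Q\cdot\vol_k(\Pi P-\Pi P)\ge(b/k)^k,
\]
for an absolute constant $b>0$. So $\frac{32k}{b\rho}Q$ has volume at least
$8^k\det(\Gamma^*\cap W)$.

By van der Corput's form of Minkowski's theorem \cite{GL}, a symmetric convex body in
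dimension $k$ with volume at least $l\,2^k$ times the determinant of a lattice contains
at least $l$ pairs of nonzero lattice points. Hence at least $4^k$ nonzero vectors
$\xi\in\Gamma^*$ have $w(\xi)\le32k/(b\rho)$. By \eqref{dual},
$4^ke^{-32sk/(b\rho)}\le1$, and so $\rho\le32s/b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matroids}]
Proposition \ref{separations} applies with $s=\varepsilon'\sqrt n/\log^3n+\log3$. If
$\varepsilon'$ is small and $n$ is large, it gives
$\mu(\mathscr P(M))\le\varepsilon\sqrt{n-1}$. Since $\dim\mathscr P(M)=n-1$, Theorem
\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Part (1) follows from Theorem \ref{matroids} and Lemma \ref{graphs} in the Appendix.

For (2), a $k$-connected matroid satisfies
$\kappa(S)\ge\min\{k-1,|S|,|E\smallsetminus S|\}$. Thus $N_j(M)\le2(n+1)^j$ for $j<k-1$,
while $N_j(M)\le2^n\le e^{jn/(k-1)}$ for $j\ge k-1$. Again Theorem \ref{matroids} applies.

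For (3), $\mathscr P(M)$ has dimension at least $n/2$ and is the product of the polytopes
of the components. The covering radius of a product is the maximum of those of its
factors. The covering radius of a $k$-dimensional lattice polytope is at most $k$,
because its $k$-th dilate contains a $k$-dimensional lattice parallelepiped. So
$\mu(\mathscr P(M))\le c\sqrt n$, and Theorem \ref{main} applies.
\end{proof}

\section{Appendix}

Here we prove the two elementary estimates that were postponed.

\begin{lemma}\label{binomial}
For every $\eta>0$ there is $C_1$ such that the following holds for all large $d$. Let
$\eta d\le\nu\le d$ and $\eta\le\beta\le1/2$. For $j\in\Z$ put
$b(j)=\binom\nu j\beta^j(1-\beta)^{\nu-j}$ and $D=|j-\nu\beta|$. Then:
\begin{enumerate}
\item $b(j)\le C_1d^{-1/2}e^{-D^2/(C_1d)}$;
\item $b(j)\ge C_1^{-1}d^{-1/2}e^{-C_1D^2/d}$, provided that $D\le d^{4/5}$;
\item $b(j+1)\ge\big(1-C_1(D+1)/d\big)\,b(j)$.
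\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le\nu$,
\[
1-\frac{b(j+1)}{b(j)}=\frac{j+1-(\nu+1)\beta}{(j+1)(1-\beta)} .
\]
Whenever the numerator is positive, the denominator is at least $\eta^2d/2$. This proves
(3). It also shows that the maximum of $b$ is attained within distance one of $\nu\beta$.
By Stirling's formula, the values of $b$ within distance two of $\nu\beta$ have order
$d^{-1/2}$. For $0<j<\nu$, the second difference of $\log b$ at $j$ is
$\log(1-\frac1{j+1})+\log(1-\frac1{\nu-j+1})$. This is always at most $-1/d$, and it is
$O(1/d)$ in absolute value when $D\le d^{4/5}+1$. Summing twice gives (1) and (2).
\end{proof}

\begin{lemma}\label{graphs}
Let $M$ be the cycle matroid of a simple $3$-connected graph $G$ with $n$ edges, maximum
degree $\Delta$ and Euler genus $\gamma$. Then, for $j\ge1$,
\[
N_j(M)\le(n+1)^{6j}\min\{2^{6\Delta j},\,2^{30j+5\gamma}\}.
\]
\end{lemma}

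\begin{proof}
Let $\kappa(S)=j$, and let $X$ be the set of vertices that meet both $S$ and its
complement. Call \emph{pieces} the connected components of the two subgraphs formed by
these edge sets. If there are $\omega$ pieces, then $j=|X|-\omega+1$.

We claim that $|X|\le6j$. This is clear if $S$ or its complement is a single edge.
Otherwise, by $3$-connectivity, each piece either contains at least three vertices of $X$
or is a single edge with both ends in $X$. Each vertex of $X$ lies in exactly two pieces.
They cannot both be single edges, as $G$ has minimum degree at least three. Distributing
a unit weight from each piece evenly among its vertices in $X$, we get
$\omega\le(\frac12+\frac13)|X|$, which proves the claim. So there are at most
$(n+1)^{6j}$ options for $X$.

The set $S$ is a union of \emph{bridges} of $X$. These are the edges with both ends in
$X$, and the components of $G-X$ together with the edges that attach them to $X$. There
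are at most $\Delta|X|$ bridges. Moreover, by Euler's formula there are at most
$3|X|+3\gamma$ bridges of the first kind. Let $l$ be the number of bridges of the second
kind. If $|X|=2$, then $l\le1$. Otherwise each component of $G-X$ has at least three
neighbours in $X$. Contracting the components and applying Euler's formula to the
resulting bipartite graph gives $3l\le2(|X|+l)+2\gamma$. In all cases there are at most
$5|X|+5\gamma$ bridges.
\end{proof}

\end{document}
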